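\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Dih}{Dih}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Case}[2]{\par\medskip\noindent\textbf{Case #1.} \emph{#2}}
\newcommand{\Subcase}[2]{\par\smallskip\textbf{Subcase #1.} \emph{#2}}

\begin{document}

\title[Cayley graphs whose order has few prime factors]{A shorter proof that Cayley graphs whose order has few prime factors are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
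Kutnar, Maru\v si\v c, Morris, Morris and \v Sparl showed that a connected Cayley graph is hamiltonian if its order is $kp$ ($k<32$, $k\ne24$), $kpq$ ($k\le5$), $pqr$, $kp^2$ ($k\le4$) or $kp^3$ ($k\le2$), for distinct primes $p,q,r$. We give a much shorter proof. It needs no computer, and it includes the orders $16p$, $27p$ and $30p$, which were originally left to three further papers.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
For a finite group $G$ and a set $S\subseteq G$, the \emph{Cayley graph} $\Cay(G;S)$ has vertex set $G$ and edges $\{g,gs\}$, where $g\in G$ and $s\in S$. As is customary in this subject, $K_2$ counts as hamiltonian.
\end{defn}

Whether all connected Cayley graphs are hamiltonian is an old open question \cite{WG}. This paper gives a new proof of the following partial answer.

\begin{thm}[Kutnar, Maru\v si\v c, Morris, Morris, \v Sparl \cite{KMMMS}]\label{main}
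Let $p$, $q$ and $r$ be distinct primes. A connected Cayley graph is hamiltonian whenever its order is
\begin{enumerate}
\item $kp$, with $1\le k<32$ and $k\ne24$,
\item $kpq$, with $1\le k\le5$,
\item $pqr$,
\item $kp^2$, with $1\le k\le4$, or
\item $kp^3$, with $1\le k\le2$.
\end{enumerate}
\end{thm}

The original proof occupies four papers: \cite{KMMMS} itself, and \cite{CMM,GM27,GM30} for the orders $16p$, $27p$ and $30p$. These refer in turn to separate case analyses for $A_5$ and for order $48$. Morris and Wilk \cite{MW} later obtained part~(1), for all $k<48$, by extensive computation. Extensions to other orders, such as $pqrs$ \cite{LMM}, build on the earlier results.

Our proof still divides into cases, but it seldom has to list generating sets. There are three reasons for this.
\begin{itemize}
\item Smith's theorem on cubic graphs removes a hypothesis from the usual double-edge argument. We may then assume that the generators and their inverses stay distinct modulo \emph{every} normal subgroup of prime order (Lemma~\ref{reduce}).
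\item Cycles are assembled from whole cosets, by switching and by Lemma~\ref{cosets}. Only the order of the cosets has to be checked.
\item When $\Z_p$ is a normal Sylow subgroup, we view the generators as affine maps of $\F_p$. Sorting them by their fixed points treats many groups at once.
\end{itemize}
The only table of cycles has eight entries, all for $A_5$. Section~\ref{48Sect} replaces the $15$-page analysis of order $48$; a proof of two or three pages was asked for in \cite[\S3]{CMM}. The results on hamiltonian cycles that we take from the literature are stated in \S\ref{QuotedSect}, and none of them depends on Theorem~\ref{main}.

\begin{rem}
Many of the tools are old, although we include their proofs. Switching goes back to Rapaport-Strasser \cite{Rapaport} and Rankin \cite{Rankin}, and trees of hexagons were used by Glover and Maru\v si\v c \cite{GlM}. Parts (1) and (2) of Lemma~\ref{cosets} extend two lemmas of Jungreis and Friedman that appear in \cite{KMMMS}. Lemma~\ref{reduce}(1) is well known (see \cite{KMMMS}), and the detour \eqref{detour} is used in \cite{KW}. From \cite{KMMMS} we also take the argument for odd order $pqr$, the cycle in Lemma~\ref{layers}, and the use of generalized Petersen graphs for $D_{2p}\times D_{2q}$.
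\end{rem}

\subsection*{Outline of the paper}
Section~\ref{PrelimSect} sorts the groups and sets up the tools. Sections \ref{2p3Sect}--\ref{kpSect} treat the infinite families, and Sections \ref{48Sect} and \ref{SmallSect} treat the finitely many groups left over.

\section{Preliminaries}\label{PrelimSect}

The orders listed in Theorem~\ref{main} are closed under passing to divisors greater than~$1$, and we argue by induction. Throughout, $|G|$ is a listed order, the theorem holds for smaller orders, $S$ is a minimal generating set of $G$, and $X=\Cay(G;S)$.

\begin{notation}
Put $S^\pm=S\cup S^{-1}$. We replace generators by their inverses when convenient. A word $(s_1,\dots,s_n)$ in $S^\pm$ denotes the walk $e,s_1,s_1s_2,\dots$, and an entry $s^k$ stands for $|k|$ steps. The \emph{$a$-cycles} are the cycles formed by the $a$-edges. \emph{Translates} are images under left multiplication. We write $G'$ and $\Phi(G)$ for the commutator and Frattini subgroups, and $\Omega(G)$ for the number of prime factors of $|G|$, with multiplicity. For abelian $M$, the group $\Dih(M)$ is $M$ extended by an involution that inverts it, and $D_{2n}=\Dih(\Z_n)$.
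\end{notation}

\subsection{Outline of the proof of Theorem~\ref{main}}
By Theorems \ref{Witte} and \ref{KW} below, we assume throughout that $|G|$ is not a prime power and that $G'$ is not cyclic of prime-power order. Factoring $k$ leaves the following orders, where $p,q,r$ are now odd.
\begin{enumerate}
\item $pq$, $4p$, $9p$ ($p\ge5$), $25p$ ($p\ge7$). Sylow's theorem gives a normal subgroup of prime order with abelian quotient, unless $G\cong A_4$. For $A_4$, see Proposition~\ref{48}.
\item $2p^2$, $2pq$, $2p^3$. There is a subgroup of index $2$. If it is abelian, see Proposition~\ref{index2}. This holds for $2pq$, because $G'$ is cyclic when $|G|$ is square-free. Otherwise see Proposition~\ref{2p3}.
\item $pqr$, $3p^2$ ($p\ge5$). See Proposition~\ref{pqr}.
\item $4p^2$, $4pq$. See Proposition~\ref{4pq}, and Proposition~\ref{A5} for $A_5$.
\item $8p$, $16p$, $27p$. If the Sylow $p$-subgroup is normal, see Propositions \ref{27p} and \ref{16p}. If not, Sylow's theorem gives $|G|\in\{24,48,56,80,112,351\}$; see Propositions \ref{48}, \ref{56} and \ref{351}.
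\item $18p$ ($p\ge5$), $30p$ ($p\ge7$), $150$. See Propositions \ref{18p} and \ref{150}.
\end{enumerate}

\subsection{Results from the literature}\label{QuotedSect}

\begin{thm}[Witte \cite{Witte}; for (2), see {\cite[Cor.~3.3]{Morris}}]\label{Witte}
\
\begin{enumerate}
\item Connected Cayley digraphs on nontrivial $p$-groups have directed hamiltonian cycles.
\item If $S$ lies in one coset of a normal $p$-subgroup of $G$, then $X$ is hamiltonian.
\end{enumerate}
\end{thm}

\begin{thm}[Keating--Witte \cite{KW}]\label{KW}
If $G'$ is trivial or cyclic of prime-power order, then $X$ is hamiltonian.
\end{thm}

\begin{thm}[Chen--Quimpo \cite{CQ}]\label{CQ}
In a connected Cayley graph of valency at least $3$ on an abelian group, any two distinct vertices are joined by a hamiltonian path, unless the graph is bipartite and they lie on the same side.
\end{thm}

\begin{thm}[Alspach \cite{Alspach}]\label{GP}
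For $n\ge3$ and $\gcd(n,k)=1$, the generalized Petersen graph $GP(n,k)$ is hamiltonian, except when $n\equiv5\pmod 6$ and $k^{\pm1}\equiv\pm2\pmod n$. In particular, it is hamiltonian if $n$ is even or $k^2\equiv1\pmod n$.
\end{thm}

\begin{thm}[Smith; see \cite{Tutte}]\label{Smith}
Each edge of a cubic graph lies on an even number of hamiltonian cycles.
\end{thm}

\subsection{Factor Group Lemma}
Let $L$ be an abelian subgroup of $G$. A word $(s_1,\dots,s_n)$ is a hamiltonian cycle of the quotient $L\backslash X$ if the products $s_1\cdots s_i$ with $0\le i<n$ represent each right coset of $L$ once, and its \emph{voltage} $s_1\cdots s_n$ lies in $L$. For cyclic $L$, an edge of this cycle is \emph{doubled} if replacing it by a parallel edge multiplies the voltage by a generator of $L$.

\begin{lem}\label{FGL}
Let $L$ be cyclic and let $C$ be a hamiltonian cycle of $L\backslash X$. Then $X$ is hamiltonian if
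\begin{enumerate}
\item the voltage of $C$ generates $L$, or
\item $|L|$ is a prime power and $C$ has a doubled edge, or
\item $|L|$ has at most two prime divisors and $C$ has three doubled edges.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), repeat the word $|L|$ times. In (2), one of the two available voltages generates $L$. In (3), regard the eight available cycles as the vertices of a cube. For a prime $\ell$ dividing $|L|$, those with voltage $0$ modulo $\ell$ form an independent set, so there are at most four. If there are four, they form a colour class. The three changes of voltage, measured from one of them, then satisfy $d_1+d_2\equiv d_1+d_3\equiv d_2+d_3\equiv0$, which forces $\ell=2$. So at most seven cycles fail (1).
\end{proof}

If $b=va^k$ with $v$ in a normal subgroup, then in the quotient the \emph{detour} $(b,a^{-(k-1)},b)$ has the same vertices and ends as $(a^{k+1})$. Its product in $G$ is
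\begin{equation}\label{detour}
ba^{-(k-1)}b=v\cdot ava^{-1}\cdot a^{k+1}.
\end{equation}

\subsection{Switching}
Let $F$ be a $2$-factor, and let $D$ be a cycle whose edges lie alternately in and out of $F$. \emph{Switching} on $D$ replaces $F$ by the symmetric difference $F\mathbin\triangle D$. If the $F$-edges of $D$ lie on different cycles of $F$, then switching merges those cycles into one.

\begin{lem}\label{squares}
$X$ is hamiltonian if
\begin{enumerate}
\item it has a connected cubic spanning subgraph containing a $2$-factor of $4$-cycles, for instance if $S$ consists of three involutions, two of which commute; or
\item $S=\{a,b\}$, where $|a|\ge3$ and $(ab)^2=e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Among the $2$-factors obtained by deleting two opposite edges from each $4$-cycle, take one with the fewest cycles. No $4$-cycle meets two of its cycles, or we could switch. By connectivity there is only one cycle.

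(2) Each $a$-edge lies on one translate of $(a,b,a,b)$, and these translates connect the $a$-cycles. Switch on a spanning tree of them.
\end{proof}

We shall also use two elementary observations. First, a cubic graph with a $2$-factor of triangles is hamiltonian if contracting the triangles gives a hamiltonian graph on at least three vertices. Second,
\begin{equation}\label{haar}
\begin{gathered}
\text{a bipartite graph on each side of which an abelian group $M$}\\[-2pt]
\text{acts regularly is a Cayley graph on $\Dih(M)$.}
\end{gathered}
\end{equation}

\begin{lem}\label{line}
Let $M$ be an abelian normal subgroup of index $3$, such that $2|M|$ is a listed order. If $S$ consists of two elements of order $3$ outside $M$, then $X$ is hamiltonian.
\end{lem}

\begin{proof}
Write $S=\{a,b\}$. Then $X$ is the line graph of the graph $Y$ in which an $a$-cycle is joined to each $b$-cycle that it meets. By \eqref{haar} and induction, $Y$ has a hamiltonian cycle. List the edges of this cycle in order, and insert every other edge of $Y$ at one of its ends.
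\end{proof}

\begin{lem}\label{swap}
Suppose $S=\{a,b,c\}$ consists of involutions, $\gen{a,b}$ has index $2$, and an automorphism $\theta$ of $G$ interchanges $a$ and $b$ and fixes $c$. Then $X$ is hamiltonian.
\end{lem}

\begin{proof}
The graph automorphism $g\mapsto a\theta(g)$ rotates the cycle on $\gen{a,b}$ by one step and preserves the $c$-edges. Hence $X\cong GP(n,k)$, with $n=|\gen{a,b}|$ even and $\gcd(n,k)=1$. Apply Theorem~\ref{GP}.
\end{proof}

\subsection{Running through cosets}
Let $T$ be a nonempty proper subset of $S$, and let $H=\gen T$. By induction $\Cay(H;T)$ has a hamiltonian cycle, and by minimality it uses every element of $T$. Deleting an edge and translating gives, for each $t\in T^\pm$, a hamiltonian path $\widehat t$ of $\Cay(H;T)$ from $e$ to~$t$.

A \emph{tour} for $H$ is a word $t_1s_1\cdots t_ns_n$, with $t_i\in T^\pm$, $s_i\in S^\pm$ and $n=|G:H|$, such that the cosets $t_1s_1\cdots t_is_iH$ with $0\le i<n$ are distinct.

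\begin{lem}\label{cosets}
Each of the following implies that $X$ is hamiltonian. Here $t,t'\in T^\pm$ and $s,s'\in S^\pm$.
\begin{enumerate}
\item Some tour has product $e$. This holds if some $\gen{ts}$ acts regularly on $G/H$.
\item For a fixed $s$, a $p$-group $L$ generated by elements of the form $ts't's$ acts freely on $G/H$ with exactly two orbits, represented by $H$ and $s^{-1}H$.
\item $H$ has index $2$, and for some $t$ and some $s\notin H$, one of $s,t$ centralizes or inverts the other.
\item $H$ has even index, the product of some tour lies in a subgroup $Z\le H\cap Z(G)$ of order at most $2$, and $T$ remains minimal modulo $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replace each $t_i$ by $\widehat{t_i}$.

(2) Theorem~\ref{Witte}(1) gives a directed hamiltonian cycle in $L$ for the given generators. Replace its arc from $g$ to $gw$, where $w=ts't's$, by the walk $(\widehat t,s',\widehat{t'},s)$. This walk runs through $gH$ and $gws^{-1}H$, and each of $g$ and $gw$ ranges over $L$.

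(3) One of the tours $tst^{\pm1}s^{\pm1}$ has product $e$.

(4) By (1), assume that the product is $z\ne e$. Cut paths $\widehat{t_i}$ from a single hamiltonian cycle of $\Cay(H/Z;T)$, of voltage $v\in Z$, say. Their products in $G$ are $t_iv$. So the tour yields a hamiltonian cycle of $Z\backslash X$ with voltage $zv^n=z$.
\end{proof}

The next three lemmas concern an elementary abelian normal subgroup $V$.

\begin{lem}\label{layers}
Let $V\cong\Z_p^2$ and $t\in S\cap V$. Suppose that $(a,b)^m$ is a hamiltonian cycle of $V\backslash X$ with voltage $e$, where possibly $a=b$, and that $a$ does not normalize $\gen t$. Then $X$ is hamiltonian.
\end{lem}

\begin{proof}
Take $T=\{t\}$. The element $tat^{-1}a^{-1}$ lies in neither $\gen t$ nor $a\gen ta^{-1}$, so $(\widehat t,a,\widehat{t^{-1}},a^{-1})^p$ is a cycle through all of $V\cup Va$. Change its last letter to $b$, and repeat the resulting word $m$ times.
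\end{proof}

\begin{lem}\label{hexagons}
Let $V\cong\Z_p^2$ with $p\ge5$. Suppose $\Cay(H;T)$ is a cycle, $|G:H|=3p$ and $|H\cap V|=p$. Suppose also that $c=ts$ has order $3$ for some $t\in T$ and $s\in S$, that $C_V(c)$ is trivial, and that $c$ does not normalize $H\cap V$. Then $X$ is hamiltonian.
\end{lem}

\begin{proof}
Start with the cycles on the cosets of $H$. As $HV$ normalizes $H\cap V$, these cosets are $vc^iH$, with $v\in V$ and $i\in\Z_3$. Choose a linear form $\lambda$ on $V$ with kernel $H\cap V$, and label $vc^iH$ by $(i,\lambda(c^{-i}vc^i))$. Since $1+c+c^2=0$ on $V$, the $V$-translates of the hexagon $(t,s)^3$ correspond to the triples $(x,y,z)\in\Z_p^3$ with sum $0$. Such a hexagon has one $t$-edge on each of the cycles $(0,x)$, $(1,y)$, $(2,z)$, and no two of them share a $t$-edge.

Switch on $(j,j,-2j)$ for every $j$, leaving $p$ cycles $C_j$. Then switch on $(2j,2j+2,-4j-2)$ for $0\le j\le(p-3)/2$; this merges $C_{2j}$, $C_{2j+1}$ and $C_{2j+2}$.
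\end{proof}

\begin{lem}\label{cube}
If $S=\{a,b\}$ and $G=V\rtimes\gen a$, with $|a|\ge3$, $V\cong\Z_2^d$ and $2\le d\le4$, then $X$ is hamiltonian.
\end{lem}

\begin{proof}
Put $H=\gen a$, $b=va^k$ and $v_i=a^iva^{-i}$. Any $d$ consecutive $v_i$ form a basis of $V$. We have $a^{\pm1}ba^{\mp1}b^{-1}=v_{\pm1}v_0$. So Lemma~\ref{cosets}(2) applies, with $L=\gen{v_1v_0}$ if $d=2$, and with $L=\gen{v_1v_0,v_{-1}v_0}$ if $d=3$.

Let $d=4$, and say that the edge $\{xa^i,xa^{i+1}\}$, for $x\in V$, has position $i$. The $8$-cycle $D=(a,b,a^{-1},b^{-1})^2$ has $a$-edges in position $0$ in $H$ and $v_0v_1H$, and in position $k$ in $v_0H$ and $v_1H$. Switch the $a$-cycles on $a^2D$. This merges the four cosets $xH$ with $x\in\gen{v_2,v_3}$, and deletes an edge in position $2$ or $k+2$ from each. For each such $x$, one of $xD$ and $xv_0D$ avoids the deleted edge. Switching on it attaches the other three cosets in $x\gen{v_0,v_1}H$.
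\end{proof}

\subsection{Generators and cyclic normal subgroups}

\begin{lem}\label{reduce}
$X$ is hamiltonian in each of the following situations.
\begin{enumerate}
\item Some $s\in S$ generates a normal subgroup $N$, and either every conjugate of $s$ is $s^{\pm1}$, or $N\cap Z(G)$ is trivial. (One of these holds if $|N|$ is prime.)
\item For some distinct $s,t\in S^\pm$, the subgroup $N=\gen{st^{-1}}$ is normal, and $|N|$ is a prime or a power of $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(s_1,\dots,s_n)$ be a hamiltonian cycle of $N\backslash X$, with voltage $v$. If all conjugates of $s$ are $s^{\pm1}$, then $X$ is spanned by the Cartesian product of $\Cay(N;\{s\})$ and a path, which is hamiltonian. Otherwise put $m=|N:\gen v|$. Then $(s^{m-1},s_1,\dots,s^{m-1},s_n)$ is a hamiltonian cycle of $\gen v\backslash X$. Its voltage is $v$ times the product of the conjugates of $s^{m-1}$ over $G/N$. That product is central, hence trivial, so Lemma~\ref{FGL}(1) applies.

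(2) By (1) and minimality, we may assume $s\notin N$. By Lemma~\ref{FGL}(2), we need only a hamiltonian cycle of $N\backslash X$ with an $s$-edge. Let $H=\gen{S\setminus\{s^{\pm1},t^{\pm1}\}}$. If $HN\ne G$, any hamiltonian cycle will do. If $HN=G$, the subgroups containing $H$ form a chain, so minimality forces $t=s^{-1}$. The $s$-edges then give a perfect matching of $G/N$. Take a hamiltonian cycle of $N\backslash X$ that uses only the other generators. If one of its edges is parallel to an $s$-edge, we are done. Otherwise the cycle and the matching form a cubic graph. By Theorem~\ref{Smith} this graph has a second hamiltonian cycle, which must use the matching.
\end{proof}

From now on we assume that neither situation occurs, and we refer to these assumptions as \textbf{(R1)} and \textbf{(R2)}. Note that (R2) covers $N=\gen{s^2}$.

\subsection{Groups with an abelian subgroup of index 2}

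\begin{prop}\label{index2}
Let $M$ be an abelian subgroup of index $2$ with $\Omega(M)\le3$. If $G=\Dih(M)$ and $4\nmid|M|$, or if $|M|$ is odd, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
First let $G=\Dih(M)$. By (R1), $S$ consists of involutions outside $M$, and we may assume $|S|\ge3$. For distinct $a,b\in S$, the order of $ab$ is not prime, by (R2). So $\gen{ab}$ has prime index $\ell$ in $M$, and $S=\{a,b,c\}$. As $M$ has at most one subgroup of index $2$, we can choose $a,b$ with $\ell\ge3$. The hamiltonian cycle $(a,c)^\ell$ of $\gen{ab}\backslash X$ has $\ell$ doubled edges, so Lemma~\ref{FGL}(3) applies.

Otherwise $|M|$ is odd, and $G=\Dih(G')\times Z$ with $Z=Z(G)\ne\{e\}$. Thus $\Omega(G')=2$ and $|Z|$ is a prime~$r$. Squares of elements outside $M$ lie in $Z$, so generators outside $M$ are involutions, by (R2). Let $f$ be one of them, and choose $t\in S\cap M$ outside $G'$.

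Suppose $S$ contains a second involution $u$. By (R2), $fu$ generates $G'$. For $x,y\in\{f,u\}$, the hamiltonian cycles $(t^{r-1},x,t^{-(r-1)},y)$ of $G'\backslash X$ have voltages $v$ and $v(fu)^{\pm1}$, for some $v$. Each prime divisor of $|G'|$ rules out at most one of the three, so one generates $G'$.

So let $H=\gen{S\setminus\{f\}}\le M$. It projects onto $G'$. If $H\ne M$, then $M=H\times Z$, and $\gen{tf}$, which has order $2r$ and contains $Z$, acts regularly on $G/H$. If $H=M$ and $S=\{f,t\}$, then $X\cong GP(|M|,k)$ with $k^2\equiv1$. If $H=M$ and $|S|\ge3$, Theorem~\ref{CQ} gives hamiltonian paths $P$ and $P'$ in $M$ from $e$ to $t$ and to $ft^{-1}f$. Then $(P,f,P',f)$ is a hamiltonian cycle.
\end{proof}

\section{Groups of order $2p^3$}\label{2p3Sect}

\begin{prop}\label{2p3}
If $|G|=2p^3$, with $p$ odd, and the Sylow $p$-subgroup $P$ is nonabelian, then $X$ is hamiltonian.
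\end{prop}

\begin{proof}
Put $Z=P'\le\Phi(G)$. Let $V^+$ and $V^-$ be the eigenspaces of $G/P$ on $P/Z$. Since $G'$ is not cyclic, $V^-=G'/Z$ is nonzero. The map $x\mapsto x^p$ induces a $G$-homomorphism $P/Z\to Z$. If $V^+=0$, then $Z$ is central, so this map is trivial. Otherwise $Z$ is inverted, so the map kills $V^+$; it also kills $V^-$, as $G'$ is noncyclic of order $p^2$. Hence $P$ has exponent $p$.

By Theorem~\ref{Witte}(2), we may assume there is $t\in S\cap P$. Choose $a\in S\setminus P$. As $S$ is minimal modulo $Z$, we have $|S|\le3$.

\Case{1}{Assume $S=\{a,t,u\}$.}
Each generator has prime order modulo $Z$, so those outside $P$ are involutions, by (R2). If $a$ does not normalize $\gen t$, then $H=\gen{a,t}$ has index $p$. One of $au$ and $tu$ lies in $P\setminus H$, and has order $p$, so Lemma~\ref{cosets}(1) applies. We may therefore assume that each generator outside $P$ centralizes or inverts each generator in $P$. By (R1), $u\in P$. Then $\gen{t,u}$ has index $2$, and Lemma~\ref{cosets}(3) applies.

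\Case{2}{Assume $S=\{a,t\}$.}
Since $\Dih(\Z_p^2)$ needs three generators, $V^+\ne0$. Let $L\cong\Z_p^2$ be its preimage, so $G/L\cong D_{2p}$. Then $L$ acts freely on $G/\gen t$, with two orbits, and it contains the elements
\[
w_{\epsilon,\delta}=t^\epsilon a^\delta t^\epsilon a\qquad(\epsilon,\delta=\pm1).
\]
By Lemma~\ref{cosets}(2), it suffices to show that they generate $L$. If $a^2=e$, then $t\notin G'$, so $w_{1,1}\notin Z$. Moreover, $w_{1,1}w_{-1,1}$ generates $Z$, being the commutator of the generators $t$ and $ata$ of $P$. If $a^2\ne e$, then $a^2\in L\setminus Z$, so $a^2$ does not commute with $t$. Hence the two elements $w_{\epsilon,1}w_{\epsilon,-1}^{-1}=t^\epsilon a^2t^{-\epsilon}$ generate $L$.
\end{proof}

\section{Groups of order $pqr$, $3p^2$, $4p^2$ and $4pq$}

Suppose $G=V\rtimes\gen a$, where $a\in S$ and $V$ is abelian with $\Omega(V)=2$. Then
\begin{equation}\label{twogen}
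\text{if another generator $b$ lies in $V$ or $Va^{\pm1}$, we have $S=\{a,b\}$.}
\end{equation}
Otherwise $\gen{a,b}\cap V$ would be a normal subgroup of prime order that violates (R1) or (R2).

\begin{prop}\label{pqr}
If $|G|=pqr$ is odd, or $|G|=3p^2$ with $p\ge5$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
For $pqr$, we may write $G=\Z_{pq}\rtimes\Z_r$ with $G'=\Z_{pq}$. By (R1), $S$ misses $G'$. So each generator has a unique fixed point in the affine action of $G$ on $\F_p\times\F_q$. These points do not all agree in either coordinate, so two of them differ in both. Hence $S=\{a,va^k\}$, where $\gen v=G'$ and $0<k<r$. Insert the detour \eqref{detour} into the cycle $(a^r)$. The voltage $v\cdot ava^{-1}$ generates $G'$, because $a$ has odd order.

For $3p^2$, we have $G=V\rtimes\gen a$, with $V=G'\cong\Z_p^2$, $a\in S$, and $C_V(a)$ trivial. By \eqref{twogen}, $S=\{a,b\}$. If $b\notin V$, use Theorem~\ref{Witte}(2). If $b\in V$, use Lemma~\ref{hexagons} with $H=\gen b$ and $c=ba$.
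\end{proof}

\begin{prop}\label{4pq}
If $|G|$ is $4p^2$ or $4pq$, with $p,q$ odd, and $G\not\cong A_5$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
We first note that $G$ has a normal subgroup of index $4$ or a quotient $A_4$. For order $4p^2$, consider the action on the Sylow $p$-subgroups. For order $4pq$ with $p>q$, the group is solvable. A Hall subgroup of order $pq$ shows that there are at most four Sylow $p$-subgroups, hence only one. The quotient of order $4q$ is $A_4$ or has a normal Sylow $q$-subgroup.

If $V$ is normal of index $4$, then $V=G'$. It is abelian, since $G'$ centralizes every normal subgroup of prime order. So $G=V\rtimes A$, with $|A|=4$ and $C_V(A)$ trivial.

\Case{1}{Assume $A\cong\Z_4$.}
We may take $A=\gen a$ with $a\in S$. Suppose another generator $b$ lies in $V$ or $Va$, so $S=\{a,b\}$. If $V\cong\Z_p^2$, use Lemma~\ref{layers} or Theorem~\ref{Witte}(2). If $V$ is cyclic, then $b\in Va$ by (R1), and the voltage of $(b,a^3)$ generates $V$.

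Otherwise $S=\{a,b,c\}$ with $b=va^2$ and $c=wa^2$, where we allow $b=c$. By (R2), $a^2$ is not central, so the normal subgroup $C_V(a^2)$ is trivial or of prime order. It contains $b^2$ and $c^2$, so $b$ and $c$ are involutions, by (R2). Keep the $a$-edges, the $b$-edges inside $V\gen{a^2}$, and the $c$-edges outside it. In this cubic graph, the component of $e$ is invariant under $v$ and $awa^{-1}$. These elements generate $V$: this is clear if $b=c$, and otherwise $\gen v$ and $\gen w$ are distinct normal subgroups of prime order. So Lemma~\ref{squares}(1) applies.

\Case{2}{Assume $A\cong\Z_2^2$.}
Either $G\cong\Dih(V\times\Z_2)$ and Proposition~\ref{index2} applies, or $G=D_{2p}\times D_{2q}$, where now possibly $p=q$. By (R2), each generator outside $V$ is an involution. It has one of the three types $(f,e)$, $(e,f')$, $(f,f')$, where $f$ and $f'$ denote reflections, and at least two types occur.

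Suppose $v\in S\cap V$. By (R1), both coordinates of $v$ are nontrivial. By symmetry, some $t\in S$ has type $(f,e)$. Then $\gen{v,t}$ has index $2$, and the third generator commutes with $t$ or inverts $v$. So Lemma~\ref{cosets}(3) applies. Hence we may assume that $S$ consists of involutions, and $|S|\ge3$.

If $|S|=4$, take $a,b\in S$ of the same type. As $\Omega(G)=4$, the element $ab$ has prime order and $H=\gen{S\setminus\{b\}}$ has prime index. Thus $V=(H\cap V)\times\gen{ab}$, and $\gen{ab}$ is regular on $G/H$.

If $|S|=3$, we may assume that no two generators commute, by Lemma~\ref{squares}(1). By symmetry, then, $S$ consists of $a,b$ of type $(f,f')$, with different first coordinates, and $c$ of type $(e,f')$. The second coordinates of $a$ and $b$ differ too, by (R2). If $p=q$, then $\gen{ab}$ is regular on $G/\gen{a,c}$. If $p\ne q$, the voltage of $(c,a,c,b)$ generates $V$, unless conjugation by $c$ interchanges the second coordinates of $a$ and $b$. In that event Lemma~\ref{swap} applies.

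\Case{3}{Assume $G/N\cong A_4$, where $|N|$ is an odd prime.}
The preimage of $A_4'$ is $M=W\times N$, with $W\cong\Z_2^2$ normal in $G$. Choose $a\in S\setminus M$. By (R1) and (R2), $a$ and any other generator generate $G$ modulo $N$. The only possible complement to $N$ containing $a$ is $W\gen a$, so $S=\{a,b\}$. By Lemma~\ref{cube}, we may assume that neither $W\gen a$ nor $W\gen b$ is $G$. Then $|a|=3$. Also $b\notin M$, since otherwise $b^2$ would generate $N$. So $|b|=3$, and Lemma~\ref{line} applies.
\end{proof}

\section{Groups of order $8p$, $16p$, $18p$, $27p$ and $30p$}\label{kpSect}

In this section $G=N\rtimes Q$, where $N\cong\Z_p$ is a Sylow subgroup and $p$ is odd. Our assumption on $G'$ makes $Q$ nonabelian. Write $\bar g$ for the projection of $g$ to $Q$. The group $G$ acts on $G/Q=\F_p$ by affine maps
\[
g\colon x\mapsto\chi(g)x+\tau(g),
\]
and $g$ is determined by this map and $\bar g$. A subgroup contains $N$ if and only if it has no fixed point. If $\chi(a)\ne1$, then $|a|=|\bar a|$ and $a$ has a unique fixed point, which we may take as the origin. For $|Q|\in\{8,16,27\}$, the group $Q'$ is cyclic, so $\chi$ is nontrivial and $G'=N\times Q'$ is cyclic.

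\begin{lem}\label{pair}
Suppose $a,b\in S$, $\chi(a)\ne\pm1$, $b$ moves the fixed point of $a$, and $K=\gen{\bar a,\bar b}$ is abelian.
\begin{enumerate}
\item $\Cay(K;\{\bar a,\bar b\})$ has valency at least $3$. It has two hamiltonian paths from $e$ to the same vertex $w_1$ whose products in $G$ differ.
\item If $K$ is normal in $Q$ and has odd order, then $X$ is hamiltonian.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $m=|a|\ge3$. By (R1) and (R2), $\bar b\notin\{e,\bar a^{\pm1}\}$, which gives the valency. If $\bar b=\bar a^k$, with $2\le k\le m-2$, take $(a^{m-1})$ with and without the detour \eqref{detour}. The products differ because $\chi(a)\ne-1$. Otherwise run through the cosets of $\gen{\bar a}$ one at a time, linked by $b$-edges, beginning with either $(\widehat a,b,\widehat{a^{-1}})$ or $(\widehat{a^{-1}},b,\widehat a)$. The products differ because $a^{\pm1}ba^{\mp1}$ sends $0$ to $\chi(a)^{\pm1}\tau(b)$.

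(2) Take a hamiltonian cycle $(s_1,\dots,s_n)$ in $Q/K$, with $s_2=s_1^{-1}$ if $n=2$. Since $|K|\ge3$, there are $w_2,\dots,w_n\in K\setminus\{e\}$ with $w_1\bar s_1\cdots w_n\bar s_n=e$. By Theorem~\ref{CQ}, each $w_i$ is the end of a hamiltonian path in $K$. With (1), we obtain two hamiltonian cycles of $N\backslash X$ with different voltages. One of these voltages generates $N$.
\end{proof}

\begin{prop}\label{27p}
If $|Q|=27$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
Choose $a\in S$ with $\chi(a)\ne1$, and $b\in S$ moving its fixed point. If $\gen{\bar a,\bar b}\ne Q$, this subgroup is abelian. It has order $9$ by Lemma~\ref{pair}(1), so Lemma~\ref{pair}(2) applies. Hence we may assume $S=\{a,b\}$.

\Case{1}{Assume $Q$ has exponent $3$.}
The kernel $M$ of $\chi$ is abelian of index $3$. If $b\notin M$, use Lemma~\ref{line}. Otherwise $|b|=3p$, and $c=ba$ has order $3$. The nine $b$-cycles lie on the cosets $z^jc^i\gen b$, where $z=\bar b\bar c\bar b^{-1}\bar c^{-1}$ is central. Distinct $M$-translates of the hexagon $D=(b,a)^3$ share no $b$-edge. Switching on $D$, $zD$ and $z^2D$ leaves one cycle for each $j$. As $bc^i\gen b=z^ic^i\gen b$, switching on $bD$ merges these three.

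\Case{2}{Assume $Q$ has exponent $9$.}
Cubing is a homomorphism on $Q$, so we may rename the generators to have $\bar a^3\ne e$. Put $\alpha=\chi(a)$ and $\beta=\chi(b)$. The word
\[
(a^2,b,a^{-1},b,a^2,b^{-2})
\]
is a hamiltonian cycle in $G/G'\cong\Z_3^2$, and its voltage projects to $\bar a^3$ in $Q$. If $\alpha=1$, the voltage translates $\F_p$ by $(2-\beta+2\beta^2)\tau(a)=-3\beta\tau(a)\ne0$. If $\alpha\ne1$ and $a$ fixes $0$, it translates by $(\alpha-1)(\beta-\alpha^2)\tau(b)$. This is nonzero after replacing $b$ by $b^{-1}$ if necessary. So the voltage generates $G'$.
\end{proof}

\begin{prop}\label{18p}
If $|G|=18p$ with $p\ge5$, or $|G|=30p$ with $p\ge7$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
Call an element \emph{even} if it lies in the subgroup of index $2$, and \emph{odd} otherwise. That subgroup has a normal Sylow $p$-subgroup, so $G=N\rtimes Q$. By Proposition~\ref{index2}, we may assume it is nonabelian. Since groups of order $9$ and $15$ are abelian, the order of $\chi$ has an odd prime factor $r$. Therefore
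\[
Q=D_{2q}\times\Z_r,\qquad(q,r)\in\{(3,3),(5,3),(3,5)\}.
\]
The group $G'\cong\Z_{pq}$ meets $Z(G)$ trivially, so it misses $S$, by (R1). Choose $a\in S$ such that $r$ divides the order of $\alpha=\chi(a)$, and $b\in S$ moving the fixed point $0$ of $a$. Put $K=\gen{\bar a,\bar b}$.

\Case{1}{Assume $K\ne Q$.}
As $K$ projects onto $\Z_r$, it is abelian, and $|K|>3$ by Lemma~\ref{pair}(1). If $|K|$ is odd, then $K$ is normal, and we are done by Lemma~\ref{pair}(2). So $K=\gen f\times\Z_r$ for a reflection $f$, and $S=\{a,b,c\}$.

If $c$ is even, then $\chi(c)$ has order $r$, and one of $a,b$ moves the fixed point of $c$. Start again with this pair. The new $K$ centralizes $\bar c$, so it has odd order.

If $c$ is odd, then $f\bar c$ projects to a rotation of order $q$ in $D_{2q}$. The vertex $w_1$ in the proof of Lemma~\ref{pair}(1) is $\bar a^{-1}$ or $\bar b$, and it is odd in either case. Choose odd $w_2,\dots,w_q\in K$ with $w_1\bar c\cdots w_q\bar c=e$. This word passes through all $q$ cosets of $K$, and each $w_i$ is the end of a hamiltonian path in $K$, by Theorem~\ref{CQ}. So again $N\backslash X$ has two hamiltonian cycles with different voltages.

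\Case{2}{Assume $S=\{a,b\}$, and one generator is even.}
We may call it $a$. Then $(a^{r-1},b,a^{-(r-1)},b^{-1})$ is a hamiltonian cycle of $G'\backslash X$. Its voltage acts nontrivially on $\F_p$, since $\alpha^{r-1}\ne1$. It is nontrivial in $Q$, since $q\nmid r-1$. So it generates $G'$.

\Case{3}{Assume $S=\{a,b\}$, and both generators are odd.}
Now $|a|=2r$ and $b\in G'a^k$, with $k$ odd and $1\le k\le r$. If $k=1$, the voltage of $(a^{2r-1},b)$ generates $G'$. If $k=3$ and $r=5$, then $(\widehat a,b^{-1},\widehat a,b^{-1},\widehat a,b)$ is a hamiltonian cycle of $N\backslash X$. Its voltage translates by $-\alpha^{-4}(\alpha^2-\alpha+1)\tau(b)$, which is nonzero because $\alpha$ has order $5$ or $10$.

Let $k=r$. By (R2), $b$ is an involution, so $\alpha^r=-1$. Scale $\F_p$ so that $b$ is the reflection in $1$. Put $q=2h+1$ and $U_i=\bigl(b,(a^i,b,a^{-i},b)^h\bigr)$. We claim that
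\[
C=(a^{r-1},U_r,a^{-(r-1)},U_{r-2})
\]
is a hamiltonian cycle of $N\backslash X$. For odd $i$, the word $U_i$ is its own inverse, crosses each coset of $\gen{\bar a}$ other than $\gen{\bar a}$ once, and has product $\bar a^r$ in $Q$. Start $U_{r-2}$ at $e$ and $U_r$ at $\bar a^{r-1}$. Since $\bar a^2$ is central, they cover complementary arcs, with $r-1$ and $r+1$ vertices, in each coset they cross. The paths from $e$ to $\bar a^{r-1}$ and from $\bar a^{2r-1}$ to $\bar a^r$ complete the cycle.

On $\F_p$, the product of $U_i$ is the reflection in $h+1-h\alpha^i$. So the voltage of $C$ is trivial only if $-(2h+1)\alpha^{-1}=h+1+h\alpha^{-2}$, that is,
\[
(\alpha+1)\bigl((h+1)\alpha+h\bigr)=0.
\]
As $\alpha\ne\pm1$, this fails after replacing $a$ by $a^{-1}$ if necessary.
\end{proof}

\begin{prop}\label{16p}
If $|Q|$ is $8$ or $16$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
Either $|Q'|=2$ and all squares in $Q$ are central, or $Q'=\Phi(Q)\cong\Z_4$. Let $z$ be the involution in $Q'$. It is central in $G$.

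\Case{1}{Assume $\chi(a)\ne\pm1$ for some $a\in S$.}
Then $Q/Q'\cong\Z_4\times\Z_2$, and $\chi(a)$ has order $4$. Let $a$ fix $0$. Choose $b\in S$ with $\bar b\notin\gen{\bar a}Q'$, moving $0$ if possible. The hamiltonian cycle $(a^3,b,a^{-3},b^{-1})$ of $G'\backslash X$ has voltage $z$ in $Q$, so we are done if $b$ moves $0$. Otherwise $0$ is moved by some $c\in S$ with $\bar c\in\bar a^kQ'$ and $0\le k\le2$. By (R2), $k\ne0$. Replace the initial $a^{k+1}$ by the detour $(c,a^{-(k-1)},c)$. The voltage is unchanged in $Q$, and it now moves $0$.

\medskip
In the other cases $\chi$ takes the values $\pm1$, and it follows that $\gen{s^2}$ is normal for every $s\in G$. By (R2), every generator has order $2$, $4p$ or $8p$. Those with $\chi=-1$ are involutions.

\Case{2}{Assume some $s\in S$ has order $4p$ or $8p$.}
Choose $t\in S$ with $\chi(t)=-1$. If $\gen s$ has index $2$, then $X\cong GP(|s|,k)$, and Theorem~\ref{GP} applies. Otherwise $L=\gen{s^2}$ has order $2p$ and index $8$, and all $s$-edges in $L\backslash X$ are doubled. If $S=\{s,t\}$, apply Lemma~\ref{FGL}(3) to $(s,t)^4$. So let $S=\{s,t,u\}$. If $G/L$ is abelian, use $(s,t,s,u,s,t,s,u^{-1})$ instead.

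Otherwise $G/L\cong D_8$. Its centre lies in the four-group $\gen{s,t}/L$ and in the kernel of $\chi$, so it is $\gen s/L$. Thus $\bar s\in\Phi(Q)$, and $H=\gen{t,u}$ is a complement to $N$. Hence $u$ is an involution, $H$ is dihedral, and $t$ inverts $s$. The $4$-cycle $D=(t,s,t,s)$ has one $t$-edge in $H$ and one in $s^{-1}H=nH$, where $\gen n=N$. These two edges lie in different $N$-orbits. Switch the cycles on the cosets of $H$ along $n^jD$, for $0\le j\le p-2$.

\Case{3}{Assume $S$ consists of involutions.}
We may assume $|S|\ge3$. Here $Q'=\Phi(Q)\le\Phi(G)$. Each generator acts on $\F_p$ trivially or as a reflection, and some $a,b\in S$ are reflections in different points.

If $|S|\ge4$, then $\Omega(G/Q')=4$ and $S=\{a,b,c,d\}$. Also $\gen{a,b}$ has order $2p$ modulo $Q'$, so $ab\in G'$. By (R2), $ab$ generates $G'$, and Lemma~\ref{FGL}(3) applies to $(a,c,a,d)^2$. So let $S=\{a,b,c\}$. By Lemma~\ref{squares}(1), assume that no two generators commute.

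\Subcase{3.1}{Assume $Q/Q'\cong\Z_2^2$.}
As $\gen{\bar a,\bar b}\ne Q$, both $\gen{a,c}$ and $\gen{b,c}$ are complements to $N$. So $Q$ is dihedral, and $c$ fixes two points of $\F_p$, hence all. Write $\bar c\bar a=\rho$ and $\bar c\bar b=\rho^k$, with $k$ odd. If $k\equiv1\pmod4$, the voltage of $(c,a,c,b)$ generates $G'$. If $k\equiv3\pmod4$, then $\gen{a,b}$ has index $2$. As $k^2\equiv1\pmod8$, the automorphism $\rho\mapsto\rho^k$, $\bar c\mapsto\bar c$ interchanges $\bar a$ and $\bar b$. Together with the reflection of $\F_p$ that interchanges the fixed points of $a$ and $b$, it gives the automorphism required in Lemma~\ref{swap}.

\Subcase{3.2}{Assume $Q/Q'\cong\Z_2^3$.}
Suppose $S=\{x,y,w\}$, where $x,y$ are reflections and $\bar x\bar y\ne\bar y\bar x$. The hamiltonian cycle $(w,x,w,y)^2$ of $G'\backslash X$ has voltage $z$ in $Q$. So for every such pair $x,y$ we may assume
\begin{equation}\label{midpoint}
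wxw=y\quad\text{on }\F_p.
\end{equation}
If $c$ acts trivially, it follows that $\bar a$ and $\bar b$ commute. Then $\gen{a,b}$ has index $4$ and does not contain $(bc)^2=z$, so $\gen{bc}$ is regular on its cosets.

If all three generators are reflections, rename them so that $\bar a\bar b\ne\bar b\bar a$. By \eqref{midpoint}, the fixed point of $c$ is midway between those of $a$ and $b$. So the three points are distinct, and $\gen{a,b}$ has index $2$. If $\bar c$ commutes with both or neither of $\bar a,\bar b$, Lemma~\ref{swap} applies. Otherwise say that it commutes with $\bar a$ only. Then \eqref{midpoint} holds also for the pair $b,c$, which forces $p=3$. The element $\bar a\bar c$ is a central involution of $G$. Modulo $N\times\gen{\bar a\bar c}\cong\Z_6$, the word $\bigl((b,a)^3,b,c\bigr)$ is a hamiltonian cycle. Its voltage is a generator, since it is $\bar a\bar c$ in $Q$ and acts as $bc$ on $\F_3$.
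\end{proof}

\section{Groups of order $12$, $24$ and $48$}\label{48Sect}

\begin{prop}\label{48}
If $|G|\in\{12,24,48\}$ and the Sylow $3$-subgroups are not normal, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
There are $4$ or $16$ Sylow $3$-subgroups.

\Case{1}{Assume there are $16$.}
Then $G=P\rtimes\gen a$, where $|P|=16$, and $a\in S$ has order $3$ and fixes no nontrivial element of $P$. So $P$ is $\Z_4^2$ or $\Z_2^4$. By Theorem~\ref{Witte}(2), assume $t\in S\cap P$, and put $t'=ata^{-1}$. If $P\cong\Z_4^2$, then $G/\Phi(G)\cong A_4$, so $S=\{a,t\}$. Apply Lemma~\ref{cosets}(2) with $H=\gen a$ and $L=\gen{t't,t'^{-1}t}$. If $P\cong\Z_2^4$, then $S=\{a,t,u\}$ with $\gen{a,u}\cong A_4$. Apply the same lemma with $H=\gen{a,u}$ and $L=\gen{t't}$.

\medskip
Now suppose there are four, and let $Z$ be the kernel of the action of $G$ on them. Then $\bar G=G/Z$ is $A_4$ or $S_4$. The group $Z$ is central: either $|Z|\le2$, or $G$ is generated by the abelian group $Z$ and the Sylow $3$-subgroups, which centralize it. By (R1) and (R2), $S^\pm$ embeds in $\bar G\setminus\{e\}$. In particular, a generator whose image is an involution is itself an involution.

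We settle one configuration first:
\begin{equation}\label{23}
S=\{a,b\},\qquad|b|=2,\qquad|\bar a|=3,\qquad|a|\in\{3,6\}.
\end{equation}
If $|a|=3$, contracting the $a$-cycles gives a Cayley graph on a Sylow $2$-subgroup, which is hamiltonian. If $|a|=6$, the same argument in $G/\gen{a^3}$ gives a tour for $\gen a$ with product in $\gen{a^3}$, and Lemma~\ref{cosets}(4) applies.

\Case{2}{Assume $\bar G=A_4$.}
Let $P$ be the normal Sylow $2$-subgroup. As in Case~1, take $a\in S\setminus P$ and $t\in S\cap P$. If $S=\{a,t\}$, then \eqref{23} leaves only $|a|=12$. The product of the tour $(ata^{-1}t)^2$ for $\gen a$ is then central and inverted by $t$, so Lemma~\ref{cosets}(4) applies.

Let $|S|\ge3$. Every other generator $b$ satisfies $\gen{a,b}Z=G$, so $\gen{a,b}\ge G'$. Hence $S\setminus\{a\}$ is a minimal generating set of $G/G'\gen a$, which is a quotient of $Z$. It follows that $G=A_4\times\Z_2^2$, $|a|=3$, and $S=\{a,t,u\}$. If $u\notin P$, then likewise $|u|=3$, and $u$ is redundant. So $u$ commutes with $t$, and Lemma~\ref{cosets}(3) applies to $\gen{a,t}$.

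\Case{3}{Assume $\bar G=S_4$ and $S=\{a,b\}$.}
Write $Z=\gen z$, and let permutations act on the left. By \eqref{23}, assume $\bar a=(1234)$.

If $\bar b$ is a $3$-cycle, we may assume $(ab)^2\in Z$. By Lemma~\ref{squares}(2), assume $(ab)^2=z\ne e$. The proof of that lemma merges the six $a$-cycles of $Z\backslash X$ along five $4$-cycles. The resulting voltage is $(a^4)^6z^5=z$.

Otherwise we may assume $\bar b$ is $(12)$ or $(1243)$. Let $w=aba^{-1}b^{-1}$. Then $\bar w$ has order $3$, and none of $\bar b$, $\bar w\bar b=\bar a\bar b\bar a^{-1}$, $\bar w^{-1}\bar b=(13)$ lies in $\gen{\bar a}$. So if $|a|=8$, then $(aba^{-1}b^{-1})^3$ is a tour for $\gen a$, and Lemma~\ref{cosets}(4) applies.

If $|a|=4$, keep the $a$-edges and the edges $\{g,gb\}$ with $g$ in the preimage $G_0$ of $A_4$. The component of $e$ in this cubic graph is invariant under $K=\gen{a^2,ba^{-1}}$, which maps onto $A_4$. If $K\ne G_0$, then $G_0=K\times Z$, so $K$ is normal of index $4$ in $G$. This is impossible, as $G/K$ is generated by $a$, and $a^2\in K$. So Lemma~\ref{squares}(1) applies.

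\Case{4}{Assume $\bar G=S_4$ and $|S|\ge3$.}
If a proper subset of $S$ generates $\bar G$, then it generates a complement to $Z$, so $G=S_4\times Z$ and just one generator lies outside it. By Lemma~\ref{cosets}(3), we may assume:
\begin{equation}\label{nosquare}
\begin{gathered}
\text{if $\gen{S\setminus\{s\}}$ has index $2$ and $t\in S\setminus\{s\}$,}\\[-2pt]
\text{then neither of $s,t$ centralizes or inverts the other.}
\end{gathered}
\end{equation}

\Subcase{4.1}{Assume some $\bar a$ is a $4$-cycle.}
It lies in only one maximal subgroup, a copy of $D_8$. So $S=\{a,b,c\}$, where $\gen{a,b}$ is a complement. As $a$ lies in only one complement, $\bar c\in D_8$. Then $c$ centralizes or inverts $a$, contrary to \eqref{nosquare}.

\Subcase{4.2}{Assume there is no $4$-cycle, and $\bar a=(123)$.}
Some $\bar b$ is a transposition. Suppose every transposition in $\bar S$ fixes $4$. Then $b$ inverts $a$, and $\gen{\bar a,\bar c}=A_4$ for some $c\in S$. So $\gen{S\setminus\{b\}}$ contains all elements of order $3$, and is therefore normal of index $2$. This contradicts \eqref{nosquare}.

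So we may take $G=S_4\times Z$ and $S=\{a,b,c\}$, with $a=(123)$, $b=(14)$ and $c=\bar cz$. We cannot have $\bar c=(234)^{\pm1}$, since $\gen{b,c}\ne G$. By \eqref{nosquare} and symmetry, $\bar c$ is $(24)$ or $(12)(34)$. Then $\gen{b,c}$ has index $4$ or $6$, and $\gen{ba}$ or $\gen{ca}$, respectively, is regular on its cosets.

\Subcase{4.3}{Assume $S$ consists of involutions.}
We may take $a,b,c\in S$ with $\bar a=(12)$, $\bar b=(13)$, and $\bar c$ moving $4$. Suppose there is a fourth generator $d$. If $\bar d$ moves $4$, then \eqref{nosquare} applies to $s=c$ and $s=d$. If $\bar d=(23)$, it applies to $s=a,b,d$. Either way, no two of the four generators commute. This is impossible, since $G=S_4\times Z$ and the involutions of $S_4$ are covered by three four-groups. So $S=\{a,b,c\}$, and by Lemma~\ref{squares}(1) we assume that no two generators commute. By symmetry there are three possibilities.
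\begin{itemize}
\item $\bar c=(34)$. Then $(ac)^2=z$, and Lemma~\ref{cosets}(4) applies to the tour $(abcb)^3$ for $\gen{a,c}$.
\item $\bar c=(14)$. Put $H=\gen{a,b}$ and $x=acbc$. If $Z\le H$, apply Lemma~\ref{cosets}(4) to the tour $(acbc)^2$. By symmetry, we may now assume $|Z|=2$ and $|ab|=|bc|=|ca|=3$. Then $x^2=z$, since otherwise $a,c,cbc$ would satisfy the Coxeter relations of $S_4$. Apply Lemma~\ref{cosets}(2) with $L=\gen x$.
\item $\bar c$ is even. Then every lift of an involution of $S_4$ is an involution, so commuting involutions have commuting lifts. Hence $\bar c=(14)(23)$. Put $H=\gen{a,b}$. If $Z\le H$, then $\gen{ac}\cong\Z_4$ is regular on $G/H$. Otherwise the preimage $\Z_2^3$ of the normal four-group is regular on $G/H$, and $L=\gen{(ac)^2,(bc)^2}$ has index $2$ in it. We have $c\notin L$, or else $H$ would normalize $L$ and $G=LH$ would have order $24$. Apply Lemma~\ref{cosets}(2).\qedhere
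\end{itemize}
\end{proof}

\section{The remaining small groups}\label{SmallSect}

Suppose $|G|$ is $8\cdot7$, $16\cdot5$ or $27\cdot13$, and the Sylow subgroups of prime order are not normal. Counting elements gives $G=V\rtimes\gen a$, with $a\in S$ of prime order. Since $a$ acts nontrivially on $V/\Phi(V)$, and cannot do so in smaller dimension, $V$ is elementary abelian and irreducible. So $\gen a$ is maximal and $S=\{a,b\}$.

\begin{prop}\label{56}
If $|G|\in\{56,80,112\}$ and the Sylow subgroups of odd order are not normal, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
Lemma~\ref{cube} settles orders $56$ and $80$. The only such group of order $112$ is $F\times Z$, with $F=\Z_2^3\rtimes\Z_7$ and $|Z|=2$ (see \cite[\S3]{CMM} for this fact of group theory). Choose $a\in S$ of order $7$ or $14$, and $b\in S\setminus\gen aZ$. Then $\gen{a,b}\ge F$. A third generator $c$ would lie outside $F$, and in $\gen aZ$ by minimality. By (R1) it would have order $14$, and then $\gen{b,c}=G$. So $S=\{a,b\}$, and Lemma~\ref{cube} applies with $d=4$ or $d=3$.
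\end{proof}

\begin{prop}\label{351}
If $|G|=351$ and the Sylow $13$-subgroups are not normal, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
Write $V=\F_3^3$ additively, and put $b=va^k$ and $v_i=a^iva^{-i}$. Then $v_0,v_1,v_2$ is a basis. By Theorem~\ref{Witte}(2), assume $k\not\equiv\pm1\pmod{13}$. If $k\not\equiv0$, put $m=0$ and $n_i=v_i$ for $i\le2$. If $k\equiv0$, put $m=2$, and choose $n_i=\pm v_i$ for $i\le3$ so that the linear relation among them is
\[
n_0+n_1+n_3=0,\qquad n_0+n_2+n_3=0,\qquad\text{or}\qquad n_0+n_1=n_2+n_3.
\]
This is possible because the minimal polynomial of $a$ is an irreducible cubic. In both cases there is a linear form $\lambda$ with all $\lambda(n_i)=1$. Let $L\cong\Z_3^2$ be its kernel.

The graph $L\backslash X$ has vertices $(j,i)\in\Z_3\times\Z_{13}$, where $xa^i$ maps to $(\lambda(x),i)$. It has three $a$-cycles. Let $D_{j,i}$ be the $4$-cycle
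\[
(j,i),\quad(j,i+1),\quad(j+1,i+k+1),\quad(j+1,i+k),
\]
whose voltage is $n_{i+1}-n_i\ne0$. The six $a$-edges of $D_{0,0}$, $D_{1,1}$ and $D_{2,m}$ are distinct. Switching the $a$-cycles on $D_{0,0}$ and $D_{1,1}$ gives a hamiltonian cycle $C$, with voltage
\[
u=n_0-2n_1+n_2=n_0+n_1+n_2.
\]
Now switch on $D_{2,m}$ as well. In each $a$-cycle, the two remaining arcs join the head of either deleted edge to the tail of the other. As $3$ is odd, the result is again a hamiltonian cycle $C'$. It crosses all six $b$-edges in the direction of increasing $j$, so its voltage is
\[
u'=(n_0+n_1)+(n_1+n_2)+(n_m+n_{m+1}).
\]
The vectors $u$ and $u'$ are independent. For $m=0$ we have $u'=n_2-n_0$. For $m=2$ we have $u'-u=n_1+n_2+n_3$, and a dependence would be a relation with equal coefficients on $n_1$ and~$n_2$.

Let $\gamma$ be the voltage of $D_{2,m}$. The rest of the argument is symmetric in $C$ and $C'$, so assume $u\notin\gen\gamma$. Then $C$ lifts to a hamiltonian cycle of $\gen\gamma\backslash X$, and $D_{2,m}$ lifts to $4$-cycles. The switch from $C$ to $C'$ joins tail to tail and head to head, so switching on one lifted $4$-cycle gives another hamiltonian cycle $C''$ of $\gen\gamma\backslash X$. Choose representatives for the cosets of $L$ along $C$, so that every edge of $C$ has voltage $0$ modulo $\gen u$. Only the two new edges then contribute, so $C''$ has voltage $\pm u'\ne0$ modulo $\gen u$. Its voltage therefore generates $\gen\gamma$.
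\end{proof}

\begin{prop}\label{150}
If $|G|=150$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
By Proposition~\ref{index2}, assume that the subgroup $G_0$ of index $2$ is nonabelian. Then $G_0=V\rtimes\Z_3$, with $V\cong\Z_5^2$ irreducible. All elements of $G_0\setminus V$ have order $3$, and complements to $V$ in $G$ are maximal. By a \emph{honeycomb} we mean a quotient of the hexagonal tiling by a group of translations. A honeycomb with $150$ vertices is hamiltonian, by \eqref{haar} and Proposition~\ref{index2}.

\Case{1}{Assume some $a\in S$ has order $3$.}
Suppose some $b\in S\setminus G_0$ does not normalize $\gen a$. Keep the $a$-edges and the edges $\{g,gb\}$ with $g\in G_0$. This cubic graph is connected, because $\gen{a,bab^{-1}}=G_0$. Contracting its triangles gives a Cayley graph on $\Dih(V)$, by \eqref{haar}, so it is hamiltonian. If there is no such $b$, then $S\cap G_0$ generates $G_0$, and Lemma~\ref{cosets}(3) applies.

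\Case{2}{Assume no generator has order $3$, and $G/V\cong\Z_6$.}
Then $S=\{a,b\}$, with $|a|=6$, $b=va^k$ and $k\in\{0,1,3\}$. For $k=0$ use Lemma~\ref{layers}, and for $k=1$ use Theorem~\ref{Witte}(2). For $k=3$, keep the $a$-edges and the edges $\{g,gb\}$ with $g\in G_0$. This graph depends only on $v$ and the action of $a^2$ on $V$. As $a^3$ acts by $\pm1$, we may therefore suppose that it acts by $-1$. Then $a^6=b^2=(ab)^3=e$, and the graph is a honeycomb.

\Case{3}{Assume no generator has order $3$, and $G/V\cong S_3$.}
Some $a,b\in S$ map to different transpositions, so $|ab|=3$. If $|a|=10$, use Lemma~\ref{hexagons} with $H=\gen a$. So we may assume that all generators outside $G_0$ are involutions, and $S=\{a,b,c\}$. If $c\in V$, one of $a,b$ does not normalize $\gen c$, and Lemma~\ref{layers} applies. If $c\in Va$, use Lemma~\ref{hexagons} with $H=\gen{a,c}$; the case $c\in Vb$ is symmetric. Otherwise $|ab|=|bc|=|ca|=3$, and $X$ is a honeycomb.
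\end{proof}

\begin{prop}\label{A5}
If $G=A_5$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
Here $G$ acts on $\Z_5$ on the right. The cosets of the stabilizer $L\cong\Z_3$ of an ordered pair are the $20$ ordered pairs. In each row of Table~\ref{A5table}, the word, applied letter by letter, carries the given pair through all $20$ pairs and back. The last column shows that its voltage is nontrivial, so Lemma~\ref{FGL}(1) applies.

\begin{table}[ht]
\[
\begin{array}{l|c|l|c}
\text{last generator}&\text{pair}&\text{word}&\text{voltage}\\ \hline
\multicolumn{4}{l}{a=(01234)}\\ \hline
b=(12)(34)&(3,2)&ba^4ba^2ba^{-2}ba^{-4}baba^{-1}&0\mapsto1\\
b=(13)(24)&(3,0)&a^{-4}baba^{-2}ba^4ba^{-1}ba^2b&1\mapsto2\\
b=(014)&(4,0)&a^4ba^{-4}b^{-1}a^{-4}b^{-1}a^4b&1\mapsto2\\
b=(02143)&(1,2)&a^4ba^{-4}b^{-1}a^{-4}b^{-1}a^4b&0\mapsto3\\ \hline
\multicolumn{4}{l}{a=(14)(23),\quad b=(01)(24)}\\ \hline
c=(01)(23)&(2,1)&(ab)^4ac(ab)^3acac&0\mapsto3\\
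c=(02)(13)&(4,0)&bcacb\,acbab\,acbca\,bcaba&1\mapsto2\\
c=(03)(24)&(0,1)&(ca)^3ba(ca)^2(baca)^2&2\mapsto3\\
c=(04)(23)&(1,0)&(ab)^4ac(ba)^4bc&2\mapsto4
\end{array}
\]
\caption{Hamiltonian cycles in quotients by $\Z_3$, for $G=A_5$.}\label{A5table}
\end{table}

\Case{1}{Assume $S$ contains a $5$-cycle.}
Take it to be $a=(01234)$. It lies in only one maximal subgroup, a copy of $D_{10}$, so $S=\{a,b\}$. Up to inversion and conjugation by $D_{10}$, there are six choices of $b$. Four are in the table. The others are $(032)$ and $(01324)$, for which $(ab)^2=e$ and Lemma~\ref{squares}(2) applies.

\Case{2}{Assume $S$ contains a $3$-cycle $a$, but no $5$-cycle.}
First let $S=\{a,b\}$. If $|b|=2$, contracting the triangles gives the dodecahedron, which is hamiltonian. If $|b|=3$, then $ab$ and $ab^{-1}$ are $5$-cycles. Each fixes two of the twelve vertices of $\Z_5\backslash X$, so this quotient has four double edges. By connectivity no triangle contains two of them, so they match the four $a$-triangles with the four $b$-triangles. The quotient is thus a ring of four copies of $K_4$ minus an edge, glued at their vertices of degree $2$. It has a hamiltonian cycle through the double edges, and Lemma~\ref{FGL}(2) applies.

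Now let $|S|\ge3$. The subgroups strictly between $\gen a$ and $G$ are two copies of $A_4$ and one of $S_3$. So $S=\{a,b,c\}$, with $H=\gen{a,b}\cong A_4$. The graph $\Cay(H;\{a,b\})$ is the truncated tetrahedron or the cuboctahedron. A path from $e$ that runs through its four $a$-triangles one at a time can finish in any of the other three, at either of two vertices. So at least six elements $w\in H\setminus\{e\}$ are ends of hamiltonian paths. Each of the six Sylow $5$-subgroups meets $Hc$ once, so $|wc|=5$ for six elements $w\in H\setminus\{e\}$. As $6+6>11$, some $w$ has both properties, and Lemma~\ref{FGL}(1) applies to $\gen{wc}$.

\Case{3}{Assume $S$ consists of involutions.}
Proper subgroups generated by involutions have order $2$, $4$, $6$ or $10$, so $S=\{a,b,c\}$. By Lemma~\ref{squares}(1), assume no two generators commute, so their fixed points are distinct. The products $ab$, $bc$, $ca$ cannot all have order $3$, since those relations define a solvable group. So we may take $a\colon x\mapsto-x$ and $b\colon x\mapsto1-x$. Conjugating by $x\mapsto3-x$ if necessary, we may assume $c$ fixes $4$ or $1$. As $c\notin\gen{a,b}$, it is one of the four elements in the table.
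\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
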